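\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Vol}{Vol}

\title[An elementary proof of Weyl's law for rough metrics]{An elementary proof of the eigenvalue asymptotics for weighted Laplace equations on rough Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

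\begin{abstract}
Consider a compact manifold with boundary, a Riemannian metric on it which is only measurable and bounded above and below, and a weight in $L^\beta$, $\beta>n/2$, which may change sign. Bandara, Nursultanov and Rowlett obtained Weyl's law for the resulting weighted Laplace equation by reducing it to a theorem of Birman and Solomjak. We give a short proof which needs neither that theorem nor the perturbation theory behind it. The idea is to apply Dirichlet--Neumann bracketing on cubes whose side is a fixed multiple of the wavelength. Near a Lebesgue point of the coefficients such a cube contributes a bounded number of eigenvalues, so compactness allows us to freeze the coefficients. Fatou's lemma then adds up the contributions. The only spectra that enter the proof are those given by Fourier series on a cube.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

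Let $M$ be a smooth, compact, connected manifold of dimension $n\geq2$, with smooth and possibly empty boundary. For a smooth metric $g$, the Dirichlet or Neumann eigenvalues $\Lambda_k$ of the Laplacian obey \emph{Weyl's law},
\begin{equation}\label{weyl}
\lim_{\Lambda\to\infty}\frac{\#\{k:\Lambda_k<\Lambda\}}{\Lambda^{n/2}}=c_n\Vol(M,g),
\qquad c_n:=\frac{\omega_n}{(2\pi)^n},
\end{equation}
where $\omega_n$ denotes the volume of the Euclidean unit ball. The variational proof, due to Weyl \cite{Weyl} and Courant \cite[Chapter VI]{CH}, cuts $M$ into pieces on which $g$ is uniformly close to a constant. A \emph{rough metric} is merely measurable and bounded above and below (Definition \ref{def:rough}), so there may be no such pieces. Bandara, Nursultanov and Rowlett \cite{BNR} showed that \eqref{weyl} nevertheless holds for rough metrics, as does a weighted version of it. Our purpose is to show that the classical argument proves their theorem once its two limits are taken in the opposite order.

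To state the result, let $g$ be a rough metric with volume measure $\mu_g$. An \emph{admissible boundary condition} is a closed subspace $\cW$ with $H^1_0(M)\subset\cW\subset H^1(M)$. Let $\rho\in L^\beta(M,d\mu_g)$ be real valued, with $\beta>\frac n2$ and $\int_M\rho\,d\mu_g\neq0$. Write
\[
\cE[u,v]=(\nabla u,\nabla v)_{L^2(T^*M,\,d\mu_g)},\qquad
\rho[u,v]=\int_M\rho\,u\overline v\,d\mu_g .
\]
If $\cE$ defines a norm on $\cW$ equivalent to the $H^1$ norm, put $Z(\rho)=\cW$. If not, put $Z(\rho)=\{u\in\cW:\int_M\rho u\,d\mu_g=0\}$. The weighted Laplace equation asks for $\lambda$ and $0\neq u\in Z(\rho)$ such that
\begin{equation}\label{problem}
\rho[u,v]=\lambda\,\cE[u,v]\qquad\text{for all }v\in Z(\rho).
\end{equation}
The following is the main theorem of \cite{BNR}.

\begin{theorem}[\textbf{Weyl asymptotics for the weighted Laplace equation}]\label{main}
The non-zero spectrum of \eqref{problem} consists of eigenvalues of finite multiplicity, which can accumulate only at $0$. List them with multiplicity as
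\[
-\lambda_1^-(\cW)\leq-\lambda_2^-(\cW)\leq\dots<0<\dots\leq\lambda_2^+(\cW)\leq\lambda_1^+(\cW).
\]
Then, with $M^\pm=\{x\in M:\pm\rho(x)>0\}$,
\[
\lim_{k\to\infty}\lambda_k^\pm(\cW)\,k^{\frac2n}
=\Bigl(c_n\int_{M^\pm}|\rho|^{\frac n2}\,d\mu_g\Bigr)^{\frac2n}
=c_n^{\frac2n}\,\|\rho\|_{L^{\frac n2}(M^\pm,\,d\mu_g)} .
\]
\end{theorem}

If one of the two sequences is finite, we continue it by zeros. The formula shows that this happens only when the corresponding set $M^\pm$ is null. The same proof gives the unweighted law.

\begin{corollary}[Classical Weyl asymptotics]\label{cor}
The self-adjoint operator $\Delta_{g,\cW}$ in $L^2(M,d\mu_g)$ defined by the form $\cE$ on $\cW$ has discrete spectrum, and its eigenvalues satisfy \eqref{weyl}.
\end{corollary}

\subsection{Weyl's law for non-smooth coefficients and spaces}
The proof in \cite{BNR} triangulates $M$ and, on each simplex, invokes the theorem of Birman and Solomjak \cite{BS} on Euclidean operators with measurable coefficients. All of the difficulty caused by the roughness of $g$ lies in that theorem. The method of Birman and Solomjak starts from the asymptotics for regular data. It passes to irregular data by combining eigenvalue estimates of sharp order with an asymptotic perturbation theory for compact operators. A recent account, including the approximation of leading coefficients in integral norms, can be found in Rozenblum's work on the Steklov problem \cite{Roz23}. We know of no earlier proof of Theorem \ref{main} which avoids this method.

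There are other routes to related results. Frank \cite{Frank} treats very rough potentials by coherent states and the Lieb--Thirring inequality, but with the Euclidean metric. For $\mathrm{RCD}^*$ spaces, Ambrosio, Honda and Tewodrose \cite{AHT} and Zhang and Zhu \cite{ZZ} blow up the heat kernel at almost every point and integrate the result. This is the closest precedent for our scheme. We blow up the counting function itself, and so need no heat kernel bounds and no Tauberian theorem.

\subsection{Strategy and structure of the paper}
Counting the eigenvalues of \eqref{problem} above $1/t$ amounts to counting the negative directions of the form $\cE-t\rho$. The classical argument fixes a partition, lets $t\to\infty$, and refines the partition afterwards. It must therefore compare an unbounded number of eigenvalues on each piece with those of a constant coefficient operator.

We instead use cubes of side about $\sqrt{s/t}$, let $t\to\infty$ with $s$ fixed, and let $s\to\infty$ last. After rescaling, each cube carries a problem on the unit cube with coupling constant about $s$. At a Lebesgue point the rescaled coefficients converge in the mean to constants. Since only finitely many eigenvalues are now involved, convergence in the mean is enough (Lemma \ref{stable}). To integrate over the points we need only a majorant, whose order of growth in $s$ is irrelevant (Lemma \ref{crude}). Neither $g$ nor $\rho$ is ever smoothed, and changes of sign of $\rho$ require no separate argument. We also avoid triangulating $M$: since measurable coefficients are allowed, the energy can simply be shared out among overlapping charts.

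What we claim as new is this arrangement, and not the individual tools. Lemma \ref{crude} is a crude form of the subdivision argument of Birman and Solomjak \cite{BS67}. Lemma \ref{stable} is a familiar stability property; see \cite{Kozlov} for much finer statements. Lemma \ref{const} is the classical Weyl law for constant coefficients. Bracketing on boxes of fixed size, followed by a limit in that size, is also standard for the integrated density of states \cite{KM}. All three lemmas are proved here.

In \S\ref{s:setting} we recall the setting and state the textbook results that we use. The three lemmas occupy \S\ref{s:prelim}, and the main results are proved in \S\ref{s:proof}. We comment on the scope of the argument in \S\ref{s:remarks}.

\section{The rough Riemannian setting}\label{s:setting}

\begin{definition}[Rough metric]\label{def:rough}
A \emph{rough metric} on $M$ is a measurable, real, symmetric $2$-tensor field $g$ such that every point has a chart in which $C^{-1}I\leq(g_{kl})\leq CI$ almost everywhere, for some $C\geq1$.
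\end{definition}

In coordinates, $d\mu_g=\sqrt{\det g}\,dx$ and $|\nabla u|_g^2=\sum g^{kl}\partial_ku\,\overline{\partial_lu}$. As $M$ is compact, $g$ is uniformly comparable to any smooth metric. The null sets and the spaces $L^r(M)$, $H^1(M)$ and $H^1_0(M)$ are therefore the usual ones, with equivalent norms.

Cubes are open and parallel to the axes, and $Q=(0,1)^n$. We may assume that $\beta<\infty$, and we put $p=2\beta/(\beta-1)$. H\"older's inequality then reads
\begin{equation}\label{holder}
\int|Vuv|\leq\|V\|_\beta\|u\|_p\|v\|_p .
\end{equation}
The hypothesis $\beta>\frac n2$ means that $\frac1p>\frac12-\frac1n$. Apart from the spectral theorem and basic integration theory, we use the following standard results; see \cite{Aubin,EG}. In the first two, $\Omega$ is either $Q$ or $M$.
\begin{itemize}
\item \emph{Rellich--Kondrachov theorem.} The embedding $H^1(\Omega)\subset L^p(\Omega)$ is compact.
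\item \emph{Sobolev--Poincar\'e inequality.} If $u\in H^1(\Omega)$ has mean value $u_\Omega$, then $\|u-u_\Omega\|_p\leq C\|\nabla u\|_2$.
\item \emph{Lebesgue differentiation theorem.} Let $f\in L^r(Q)$ with $1\leq r<\infty$. For almost every $x$, we have $|K|^{-1}\int_K|f-f(x)|^r\to0$ as the cube $K\subset Q$, with $x\in K$, shrinks to $x$.
\end{itemize}

\section{Analytic preliminaries}\label{s:prelim}

\subsection{Forms and counting functions}
Let $q$ be a bounded Hermitian form on a Hilbert space $X$, and write $q[u]=q[u,u]$. Its \emph{index} $\ind(q,X)$ is the supremum of the dimensions of the subspaces on which $q$ is negative definite. By a \emph{condition} on $u\in X$ we mean the vanishing at $u$ of a continuous linear functional. Then
\begin{equation}\label{index}
\ind(q,X)\leq k\quad\Longleftrightarrow\quad\text{there are $k$ conditions which imply }q[u]\geq0 .
\end{equation}
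Indeed, a subspace of dimension greater than $k$ contains a non-zero vector satisfying any $k$ given conditions. Conversely, $q\geq0$ on the $q$-orthogonal complement of a negative definite subspace of maximal dimension. In particular, if $q$ is diagonal in an orthogonal basis, its index is the number of negative diagonal entries.

In the rest of this section $0<\kappa\leq1$ is fixed. The letter $A$ denotes a measurable, real, symmetric matrix function on $Q$ with $\kappa I\leq A\leq\kappa^{-1}I$, and $V$ denotes a real function in $L^\beta(Q)$. We write $V_+=\max(V,0)$.

\begin{definition}[Dirichlet and Neumann counts]
On a cube $K\subset Q$ consider the form
\[
q_{A,V}[u]=\int_K\bigl(A\nabla u\cdot\overline{\nabla u}-V|u|^2\bigr)\,dx .
\]
We put $D_K(A,V)=\ind(q_{A,V},H^1_0(K))$. We let $N_K(A,V)$ be the least number of conditions on $u\in H^1(K)$ which imply that $q_{A,V}[u]>0$ unless $u=0$. The subscript is omitted when $K=Q$.
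\end{definition}

If finitely many disjoint cubes $K$ fill $Q$ up to a null set, we have the bracketing inequalities
\begin{equation}\label{bracket}
\sum_KD_K(A,V)\leq D(A,V)\leq N(A,V)\leq\sum_KN_K(A,V).
\end{equation}
For the first, extend functions by zero. The second follows from \eqref{index}. For the third, impose on each restriction $u|_K$ the conditions belonging to $K$.

If $K=z+\ell Q$, we write $f^K(y)=f(z+\ell y)$ for $y\in Q$. A change of variables gives
\begin{equation}\label{scale}
D_K(A,V)=D(A^K,\ell^2V^K),\qquad N_K(A,V)=N(A^K,\ell^2V^K).
\end{equation}

\subsection{A majorant and a stability property}

\begin{lemma}\label{crude}
There is a constant $C=C(n,\beta,\kappa)$ such that
\[
N(A,V)\leq C\Bigl(1+\int_Q|V|^\beta\Bigr).
\]
\end{lemma}

\begin{proof}
Let $K$ have side $\ell$, and let $u\in H^1(K)$ have mean zero. By \eqref{holder} and the rescaled Sobolev--Poincar\'e inequality,
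\[
\int_K|V||u|^2\leq C_0\Bigl(\ell^{2\beta-n}\int_K|V|^\beta\Bigr)^{1/\beta}\int_K|\nabla u|^2,
\qquad C_0=C_0(n,\beta).
\]
Call $K$ \emph{good} if $\ell^{2\beta-n}\int_K|V|^\beta<\delta:=(\kappa/C_0)^\beta$, and \emph{bad} otherwise. A good cube has $N_K(A,V)\leq1$. At most $\delta^{-1}2^{-k(2\beta-n)}\int_Q|V|^\beta$ dyadic cubes of side $2^{-k}$ are bad. Since $2\beta>n$, the total number $B$ of bad dyadic cubes is at most a constant times $\int_Q|V|^\beta$. Start from $Q$ and keep splitting bad cubes into their $2^n$ children. This ends in a partition into at most $1+2^nB$ good cubes, and \eqref{bracket} gives the claim.
\end{proof}

\begin{lemma}\label{stable}
Suppose that $A_j\to A$ in $L^1(Q)$, all with the same $\kappa$, and that $V_j\to V$ in $L^\beta(Q)$. Then, for all large $j$,
\[
D(A,V)\leq D(A_j,V_j)\leq N(A_j,V_j)\leq N(A,V).
\]
\end{lemma}

\begin{proof}
All four numbers are finite by Lemma \ref{crude}. Write $q_j$ and $q$ for the forms. For every vector field $F\in L^2$ we have $A_jF\to AF$ in $L^2$, because this holds for bounded $F$ and the $A_j$ are uniformly bounded. With \eqref{holder}, this gives $q_j[u,v]\to q[u,v]$ for all $u,v\in H^1(Q)$. So if $q$ is negative definite on a finite dimensional space, then so is $q_j$ for large $j$. This proves the first inequality. The second is part of \eqref{bracket}.

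For the third, let $X\subset H^1(Q)$ be a subspace, defined by $N(A,V)$ conditions, on which $q$ is positive definite. Suppose that the inequality fails along a subsequence. Then there are $u_j\in X$ with $\|u_j\|_p=1$ and $q_j[u_j]\leq0$. By \eqref{holder}, $\kappa\|\nabla u_j\|_2^2\leq\|V_j\|_\beta$, so $(u_j)$ is bounded in $H^1(Q)$. Along a further subsequence, $u_j\to u$ weakly in $H^1$ and strongly in $L^p$. Thus $u\in X$, $\|u\|_p=1$, and $\int V_j|u_j|^2\to\int V|u|^2$. Moreover, since $A_j\geq0$,
\[
\int_QA_j\nabla u_j\cdot\overline{\nabla u_j}
\geq2\operatorname{Re}\int_QA_j\nabla u\cdot\overline{\nabla u_j}-\int_QA_j\nabla u\cdot\overline{\nabla u}
\longrightarrow\int_QA\nabla u\cdot\overline{\nabla u}.
\]
Hence $q[u]\leq\liminf q_j[u_j]\leq0$, contrary to the choice of $X$.
\end{proof}

\subsection{Constant coefficients}
The next lemma is classical. We include a proof so that no eigenvalue asymptotics have to be quoted.

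\begin{lemma}\label{const}
If $A$ and $V$ are constant, then $N(A,V)\leq(1+\sqrt{V_+/\kappa}\,)^n$, and
\[
\lim_{s\to\infty}\frac{D(A,sV)}{s^{n/2}}=\lim_{s\to\infty}\frac{N(A,sV)}{s^{n/2}}=\frac{c_nV_+^{n/2}}{\sqrt{\det A}} .
\]
\end{lemma}

\begin{proof}
We have $q_{A,V}\geq q_{\kappa I,V}$. The latter form is diagonal in the basis $\prod_i\cos(\pi k_ix_i)$, $k\in\Z_{\geq0}^n$, of $H^1(Q)$, and its entries are positive unless $\kappa\pi^2|k|^2\leq V$. This proves the bound and settles the case $V\leq0$. We may now take $V=1$.

The closed span of the functions $e^{2\pi ik\cdot x}$, $k\in\Z^n$, lies between $H^1_0(Q)$ and $H^1(Q)$, and these functions diagonalise $q_{A,s}$. Therefore
\begin{equation}\label{periodic}
D(A,s)\leq\#\{k\in\Z^n:4\pi^2Ak\cdot k<s\}\leq N(A,s).
\end{equation}
The middle term counts lattice points in an ellipsoid, and is asymptotic to its volume $c_ns^{n/2}/\sqrt{\det A}$.

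It remains to compare $N$ with $D$. Cut $Q$ into $m^n$ equal cubes, $m\geq3$. At most $2nm^{n-1}$ of them touch $\partial Q$. Choose a real $\phi\in C_c^\infty(Q)$ equal to $\pi/2$ on all the others, and let $b=1+\sup A\nabla\phi\cdot\nabla\phi$. For $u\neq0$ the product rule gives the usual IMS localisation formula
\[
q_{A,s+b}[u\sin\phi]+q_{A,s+b}[u\cos\phi]
=q_{A,s}[u]+\int_Q(A\nabla\phi\cdot\nabla\phi-b)|u|^2<q_{A,s}[u].
\]
Here $u\sin\phi\in H^1_0(Q)$, while $u\cos\phi$ vanishes outside the cubes touching $\partial Q$. Using \eqref{index} and \eqref{scale} to count conditions which make both terms on the left non-negative, we obtain
\[
N(A,s)\leq D(A,s+b)+2nm^{n-1}N\bigl(A,(s+b)/m^2\bigr).
\]
By the bound already proved, the last term is at most $(2n\kappa^{-n/2}/m+o(1))s^{n/2}$ as $s\to\infty$. Since $m$ is arbitrary, $s^{-n/2}N(A,s)$ and $s^{-n/2}D(A,s)$ have the same upper limit and the same lower limit. Now \eqref{periodic} completes the proof.
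\end{proof}

\section{Proof of the main results}\label{s:proof}

\subsection{Eigenvalue asymptotics on a cube}
The following proposition is the case of the Birman--Solomjak theorem that we need. Its proof is the heart of the paper.

\begin{prop}\label{cube}
For all $A$ and $V$ as in \S\ref{s:prelim},
\[
\lim_{t\to\infty}\frac{D(A,tV)}{t^{n/2}}=\lim_{t\to\infty}\frac{N(A,tV)}{t^{n/2}}=c_n\int_Q\frac{V_+^{n/2}}{\sqrt{\det A}}\,dx .
\]
By \eqref{scale}, the same then holds on every cube $K\subset Q$.
\end{prop}

\begin{proof}
Fix $s\geq1$. For $t>0$ let $m=\lceil\sqrt{t/s}\,\rceil$ and $s_t=t/m^2$, so that $s_t\leq s$ and $s_t\to s$ as $t\to\infty$. Cut $Q$ into $m^n$ equal cubes. Each $x\in Q$ with irrational coordinates lies in exactly one of them, $K=K(t,x)$. Using \eqref{scale}, define step functions
\[
f_t(x)=D_K(A,tV)=D(A^K,s_tV^K),\qquad F_t(x)=N_K(A,tV)=N(A^K,s_tV^K).
\]
Each cube has volume $m^{-n}=(s_t/t)^{n/2}$, so \eqref{bracket} becomes
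\begin{equation}\label{integral}
s_t^{-n/2}\int_Qf_t\,dx\leq\frac{D(A,tV)}{t^{n/2}}\leq\frac{N(A,tV)}{t^{n/2}}\leq s_t^{-n/2}\int_QF_t\,dx .
\end{equation}

Let $t\to\infty$. For almost every $x$, the Lebesgue differentiation theorem says that $A^K$ tends to the constant $A(x)$ in $L^1(Q)$, and that $s_tV^K$ tends to the constant $sV(x)$ in $L^\beta(Q)$. For such $x$, Lemma \ref{stable} gives
\[
\liminf_{t\to\infty}f_t(x)\geq D(A(x),sV(x)),\qquad
\limsup_{t\to\infty}F_t(x)\leq N(A(x),sV(x)).
\]
The right hand sides are measurable in $x$, since by the same lemma they are semicontinuous functions of $(A(x),V(x))$. Next, by Lemma \ref{crude},
\[
F_t(x)\leq G_t(x):=C\Bigl(1+\frac{s^\beta}{|K|}\int_K|V|^\beta\Bigr).
\]
The functions $G_t$ converge almost everywhere to $G=C(1+s^\beta|V|^\beta)$, and $\int_QG_t=\int_QG<\infty$ for every $t$. Apply Fatou's lemma to the non-negative functions $f_t$ and $G_t-F_t$. Together with \eqref{integral}, this yields
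\begin{align*}
\int_Q\frac{D(A(x),sV(x))}{s^{n/2}}\,dx
&\leq\liminf_{t\to\infty}\frac{D(A,tV)}{t^{n/2}}\\
&\leq\limsup_{t\to\infty}\frac{N(A,tV)}{t^{n/2}}
\leq\int_Q\frac{N(A(x),sV(x))}{s^{n/2}}\,dx .
\end{align*}

Finally, let $s\to\infty$. By Lemma \ref{const}, both integrands converge to $c_nV_+^{n/2}/\sqrt{\det A}$, and both are bounded by the integrable function $(1+\sqrt{V_+/\kappa}\,)^n$. Dominated convergence finishes the proof.
\end{proof}

\subsection{From the cube to the manifold}
Consider the form $q_t=\cE-t\rho$ on $H^1(M)$. It is bounded by \eqref{holder}.

\begin{prop}\label{global}
For every admissible $\cW$ and every real $\rho\in L^\beta(M,d\mu_g)$,
\[
\lim_{t\to\infty}\frac{\ind(q_t,\cW)}{t^{n/2}}=L:=c_n\int_M\rho_+^{n/2}\,d\mu_g .
\]
\end{prop}

\begin{proof}
Every point of $M$ has a neighbourhood which is a closed cube in some chart. For a boundary point, one face of the cube lies in $\partial M$. By compactness, there are smooth embeddings $\Phi_1,\dots,\Phi_J:\overline Q\to M$ whose images cover $M$. Put
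\[
U_j=\Phi_j(Q),\qquad E_j=U_j\setminus\bigcup_{i<j}\overline{U_i}.
\]
The sets $E_j$ are open and disjoint. They cover $M$ up to a null set, because each $\Phi_j(\partial Q)$ is null. We identify functions on $U_j$ with functions on $Q$ by means of $\Phi_j$, and in these coordinates we put
\[
A_j=\sqrt{\det g}\;(g^{kl}),\qquad V_j=\one_{E_j}\,\rho\sqrt{\det g}.
\]
These satisfy the hypotheses of \S\ref{s:prelim} for some $\kappa$. Since $\det A_j=(\det g)^{\frac n2-1}$,
\begin{equation}\label{density}
\frac{(V_j)_+^{n/2}}{\sqrt{\det A_j}}\,dx=\one_{E_j}\,\rho_+^{n/2}\,d\mu_g .
\end{equation}

\emph{Lower bound.} Up to a null set, each open set $\Phi_j^{-1}(E_j)$ is a countable union of disjoint cubes. Select finitely many pairs $(j,K)$, where $K$ is one of the cubes in $\Phi_j^{-1}(E_j)$. Extension by zero embeds the spaces $H^1_0(K)$ in $H^1_0(M)\subset\cW$, and functions coming from different pairs live on disjoint sets. Hence
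\[
\ind(q_t,\cW)\geq\sum_{(j,K)}D_K(A_j,tV_j).
\]
Apply Proposition \ref{cube} and \eqref{density}, and then let the selection exhaust all the cubes. This gives $\liminf t^{-n/2}\ind(q_t,\cW)\geq L$.

\emph{Upper bound.} For $0<\eps<1$ let $\theta_j=(1-\eps)\one_{E_j}+\frac\eps J\one_{U_j}$. Then $\sum_j\theta_j\leq1$, and so
\[
q_t[u]\geq\sum_{j=1}^Jq_{\theta_jA_j,\,tV_j}[u\circ\Phi_j],\qquad u\in H^1(M).
\]
By \eqref{index}, it follows that $\ind(q_t,\cW)\leq\sum_jN(\theta_jA_j,tV_j)$. As $\eps/J\leq\theta_j\leq1$ on $U_j$, Proposition \ref{cube} applies to $\theta_jA_j$, with a smaller $\kappa$. Since $\theta_j\geq1-\eps$ on $E_j$, we obtain from \eqref{density} that
\[
\limsup_{t\to\infty}t^{-n/2}\ind(q_t,\cW)\leq(1-\eps)^{-n/2}L .
\]
Now let $\eps\to0$.
\end{proof}

\subsection{Eigenvalue asymptotics for the weighted Laplace equation}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{holder}, $Z(\rho)$ is a closed subspace of $\cW$ of codimension at most one. We first check that $\cE$ defines a norm on it equivalent to the $H^1$ norm. In the first case of the definition of $Z(\rho)$ this is given. In the second, \eqref{holder} and the Sobolev--Poincar\'e inequality show that every $u\in Z(\rho)$ satisfies
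\[
|u_M|\,\Bigl|\int_M\rho\,d\mu_g\Bigr|=\Bigl|\int_M\rho\,(u-u_M)\,d\mu_g\Bigr|\leq C\|\nabla u\|_2 .
\]
Since $\int_M\rho\,d\mu_g\neq0$, both $u_M$ and $u-u_M$ are bounded in $L^2$ by a multiple of $\|\nabla u\|_2$, as required.

Thus $(Z(\rho),\cE)$ is a Hilbert space, and \eqref{problem} is the eigenvalue equation of the bounded self-adjoint operator $T$ defined by $\cE[Tu,v]=\rho[u,v]$. Taking $v=Tu$ and using \eqref{holder} gives $\cE[Tu]^{1/2}\leq C\|u\|_p$. So $T$ is compact by the Rellich--Kondrachov theorem, which proves the first assertion.

In an orthonormal eigenbasis of $T$, the form $q_t$ is diagonal with entries $1-t\lambda$, where $\lambda$ runs through the eigenvalues. Hence
\[
\nu(t):=\#\{k:\lambda_k^+(\cW)>1/t\}=\ind(q_t,Z(\rho)).
\]
This differs from $\ind(q_t,\cW)$ by at most one, so $t^{-n/2}\nu(t)\to L$ by Proposition \ref{global}.

For $a>0$, the inequality $\lambda_k^+(\cW)k^{2/n}>a$ is equivalent to $\nu(k^{2/n}/a)\geq k$. Since $\nu(k^{2/n}/a)/k\to La^{-n/2}$, it holds for all large $k$ if $a<L^{2/n}$, and fails for all large $k$ if $a>L^{2/n}$. Therefore $\lambda_k^+(\cW)k^{2/n}\to L^{2/n}$. Replacing $\rho$ by $-\rho$ leaves $Z(\rho)$ unchanged and gives the formula for $\lambda_k^-(\cW)$.
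\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The form domain $\cW$ is compactly embedded in $L^2(M)$, so $\Delta_{g,\cW}$ has discrete spectrum. For $\rho=1$ its eigenfunctions diagonalise $q_t$ on $\cW$, and so $\ind(q_t,\cW)=\#\{k:\Lambda_k<t\}$. Now apply Proposition \ref{global}.
\end{proof}

\begin{remark}
Connectedness of $M$ does not appear in the statement in \cite{BNR}, but it is assumed there in the proof of the Poincar\'e inequality. Some such assumption is needed: if $\cW=H^1(M)$ and $\rho$ vanishes on a component, then the indicator function of that component solves \eqref{problem} for every $\lambda$. We used connectedness only to see that $\cE$ gives an equivalent norm on $Z(\rho)$. Our proof covers disconnected $M$ whenever this is so, and Proposition \ref{global} and Corollary \ref{cor} hold regardless.
\end{remark}

\section{Concluding remarks}\label{s:remarks}

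In Proposition \ref{global}, the smoothness of the maps $\Phi_j$ served only to preserve null sets, the space $H^1$ and uniform ellipticity. Bi-Lipschitz maps preserve these as well. Since no triangulation is involved, the proof applies without change to compact Lipschitz manifolds with boundary, whether or not they admit a smooth structure. That case was left aside in \cite{BNR}.

The argument recovers the whole of the main theorem of \cite{BNR}, but not the whole of the Euclidean theory. The results of \cite{BS} also allow degenerate coefficients and operators of higher order, and Rozenblum \cite{Roz76} reaches $\beta=\frac n2$ when $n\geq3$. At that endpoint the geometric series in Lemma \ref{crude} diverges. Finally, the Lebesgue differentiation theorem comes with no rate of convergence, so our proof gives no remainder estimate.

\end{document}
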